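\documentclass[11pt,leqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=3.0cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\dv}{\,d\mathrm{vol}_f}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Int}{int}

\begin{document}
\title[Topology of stable translating solitons]{The topological classification of stable translating solitons of the Mean Curvature Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $m\neq4$ we determine the manifolds of finite topological type that occur as complete $f$--stable translating solitons in $\R^{m+1}$. They are the interiors of the compact parallelizable manifolds whose boundary is connected and carries the whole fundamental group. Each of them is realized by a mean convex translator of finite entropy. For all $m\geq3$ we also determine the possible cross sections at infinity.
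\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In this paper a \textsl{translator} is a connected, complete, two--sided immersed hypersurface $x:\Sigma^m\to\R^{m+1}$, $m\geq2$, such that
\begin{equation}\label{Transl}
H=\langle v,\nu\rangle,\qquad v=e_{m+1}.
\end{equation}
Here $\nu$ is a unit normal and $H\nu$ is the mean curvature vector. The hypersurfaces $\Sigma+tv$ then move by mean curvature.

Set $z=\langle x,v\rangle$ and $f=-z$. Equation \eqref{Transl} says that $\Sigma$ is critical for the weighted area $d\mathrm{vol}_f=e^{-f}d\mathrm{vol}_\Sigma$. The translator is \textsl{$f$--stable} if the second variation is non--negative, that is,
\begin{equation}\label{Stab}
\int_\Sigma|\A|^2\varphi^2\dv\leq\int_\Sigma|\nabla\varphi|^2\dv\qquad\text{for all }\varphi\in C_c^\infty(\Sigma),
\end{equation}
where $\A$ is the second fundamental form. Let $\Delta_f=\Delta-\langle\nabla f,\nabla\cdot\rangle$. By the argument of \cite{FCS}, $f$--stability is equivalent to the existence of a positive solution of $\Delta_f\varphi+|\A|^2\varphi=0$. Since $H$ solves this equation, translators with $H>0$ are $f$--stable.

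\begin{example}(Graphs)
\rm{The bowl soliton \cite{AW}, the grim reaper cylinders, and the convex translators of \cite{Wang} and \cite{HIMW} have $H>0$. So do the non--convex entire graphs that D\'avila, del Pino and Wei \cite{DPW} constructed for $m\geq8$. All of them are diffeomorphic to $\R^m$. For $m=2$, every translator with $H>0$ is convex, by Spruck and Xiao \cite{SX}.}
\end{example}

\begin{example}(Products)
\rm{If $S\subset\R^m$ is a complete two--sided minimal hypersurface with $|\A|\leq\frac12$, then $S\times\R$ is a translator, and it is $f$--stable by \eqref{Poinc} below. So for $m\geq3$ some topology is allowed.}
\end{example}

The study of the topology of $f$--stable translators was begun by Impera and Rimoldi \cite{IR}. In analogy with the theorem of Cao, Shen and Zhu \cite{CSZ}, their main topological statement is that such a translator has only one end. Kunikawa and Saito \cite{KS} then showed that it contains no non--separating cycle of codimension one, so that its genus is zero when $m=2$. Bounds in terms of the $f$--index were obtained in \cite{IR2}. These results are all obstructions, and they leave open which manifolds actually occur.

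Our main result answers this question for manifolds of finite topological type, that is, for interiors of compact manifolds with boundary. We say that $\Sigma$ has \textsl{finite entropy} if $\mathrm{vol}(x^{-1}(B))\leq Cr^m$ for every ball $B\subset\R^{m+1}$ of any radius $r$.

\begin{thm}\label{MainA}
Let $W$ be a compact connected smooth $m$--manifold with non--empty boundary, where $m\geq2$ and $m\neq4$. The following are equivalent.
\begin{enumerate}
\item[(i)] $\Int W$ is diffeomorphic to an $f$--stable translator in $\R^{m+1}$.
\item[(ii)] $\Int W$ is diffeomorphic to a properly immersed translator in $\R^{m+1}$ with $H>0$ and finite entropy.
\item[(iii)] $W$ is parallelizable, $\partial W$ is connected, and $\pi_1(\partial W)\to\pi_1(W)$ is onto.
\end{enumerate}
\end{thm}

For $m=2$ condition (iii) singles out the disc, and for $m=3$ the orientable handlebodies. Theorem \ref{MainA} is the combination of the next two results. Both include the case $m=4$, and the first needs no finiteness assumption.

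\begin{thm}\label{MainB}
Let $x:\Sigma^m\to\R^{m+1}$ be an $f$--stable translator and let $K\subset\Sigma$ be a compact smooth domain. Then $\Sigma\setminus K$ has exactly one unbounded component $E$, and $\pi_1(E)\to\pi_1(\Sigma)$ is onto.
\end{thm}

\begin{thm}\label{MainC}
Let $m\geq3$. Let $W$ be a compact connected parallelizable $m$--manifold built from handles of index at most $m-2$. Then $\Int W$ is diffeomorphic to a properly immersed translator in $\R^{m+1}$ with $H>0$ and finite entropy.
\end{thm}

For the topology at infinity the answer is complete in every dimension $m\geq 3$.

\begin{thm}\label{MainD}
Let $m\geq3$ and let $N$ be a closed $(m-1)$--manifold. There is an $f$--stable translator in $\R^{m+1}$ that is the union of a compact domain with boundary $N$ and of a half--cylinder $N\times[0,+\infty)$ if and only if $N$ is connected and bounds a compact parallelizable manifold.

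Moreover, if $m\geq4$, every finitely presented group is the fundamental group of an $f$--stable translator in $\R^{m+1}$.
\end{thm}

\begin{remark}
\rm{In particular, every closed connected orientable $3$--manifold is the cross section at infinity of a mean convex translator in $\R^5$, and Milnor's exotic $7$--sphere is one in $\R^9$. Theorem \ref{MainC} applied to a Mazur manifold gives a contractible mean convex translator in $\R^5$ that is not homeomorphic to $\R^4$.}
\end{remark}

Theorem \ref{MainB} follows by applying the one--end theorem to covering spaces, an idea that goes back to Frankel \cite{Fr}. Most of the work is in Theorem \ref{MainC}.

By a theorem of Lawson and Michelsohn \cite{LM}, $W$ has a flat metric with strictly mean convex boundary. We attach to $W$ a large number of half--spaces through small catenoidal necks. Each neck pulls the boundary outward, and together they cancel its mean curvature exactly. This produces a complete flat manifold with \emph{minimal} boundary and with the same interior as $W$. Adding ends through catenoidal necks is a technique of Fakhi and Pacard \cite{FP}, and necks are treated as point sources in Kapouleas' doubling constructions \cite{Kap}.

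On a suitable subdomain of this flat manifold we then solve the translator equation with infinite boundary values, in the spirit of Jenkins and Serrin \cite{JS}. The graph leaves the boundary along its unstable direction, as do the ancient flows of Mramor and Payne \cite{MP}. The necks prevent it from stopping at some other minimal hypersurface, and this is what fixes its topology.

The paper is organized as follows. Section \ref{SectBasic} contains the basic equations. In Section \ref{SectObs} we prove Theorem \ref{MainB}. The flat manifolds with minimal boundary are constructed in Section \ref{SectFlat}, and the translating graphs in Section \ref{SectGraph}. Theorems \ref{MainC}, \ref{MainA} and \ref{MainD} are deduced in Section \ref{SectTop}. The last section says what remains open.

\section{Basic equations}\label{SectBasic}

\begin{lemma}
Let $x=(x',z):\Sigma^m\to\R^m\times\R$ be a translator. Then
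\begin{align}
&\Delta_fz=1,\qquad\Delta_fe^{-z}\leq0,\qquad\Delta_f|x'|^2\geq2(m-1),\label{EqCoord}\\
&\tfrac12\Delta_f|\nabla u|^2=|\nabla^2u|^2-|\A\nabla u|^2\qquad\text{if }\Delta_fu=0,\label{Bochner}\\
&\int_\Sigma\varphi^2\dv\leq4\int_\Sigma|\nabla\varphi|^2\dv\qquad\text{for }\varphi\in C_c^\infty(\Sigma).\label{Poinc}
\end{align}
\end{lemma}

\begin{proof}
For a constant vector $Y$, equation \eqref{Transl} gives
\[
\Delta_f\langle x,Y\rangle=H\langle\nu,Y\rangle+\langle v^T,Y\rangle=\langle v,Y\rangle .
\]
Since $|\nabla z|\leq1$ and $|\nabla x'|^2=m-|\nabla z|^2$, we get \eqref{EqCoord}. Equation \eqref{Bochner} is the Bochner formula, because the Bakry--\'Emery Ricci tensor of $\Sigma$ is $-\A^2$; see \cite{IR}. Finally, $\Delta_fz=1$ gives $\int\varphi^2\dv=-2\int\varphi\langle\nabla\varphi,\nabla z\rangle\dv$, and \eqref{Poinc} follows from the Cauchy--Schwarz inequality.
\end{proof}

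By \eqref{EqCoord}, $z$ has no local maximum, so translators are non--compact. They are also real analytic.

Let $D$ be a flat $m$--manifold with a local isometry $\iota:D\to\R^m$. The graph $(\iota,u):D\to\R^{m+1}$ of a function $u$ satisfies \eqref{Transl} if and only if
\begin{equation}\label{EqGraph}
Q(u):=\Delta u-\frac{\nabla^2u(\nabla u,\nabla u)}{1+|\nabla u|^2}=1 .
\end{equation}
In this case $H=(1+|\nabla u|^2)^{-1/2}>0$ for the upward normal. We use three standard facts about \eqref{EqGraph}.
\begin{itemize}
\item The strong maximum principle holds for the difference of two solutions.
\item The Dirichlet problem on a ball is solvable for continuous boundary data; see \cite[Section 5]{Wang} and \cite{GT}.
\item Locally bounded families of solutions are precompact in $C^\infty_{loc}$. This follows from the interior gradient estimate of \cite{ES} for the graphical flow $u+t$.
\end{itemize}
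A continuous function is a \textsl{supersolution} if no $C^2$ function with $Q>1$ touches it from below. The minimum of two supersolutions is a supersolution. If inside a ball we replace a supersolution by the solution with the same boundary values, we get a supersolution that is not larger.

\section{Topological obstructions}\label{SectObs}

\begin{remark}
\rm{In \cite{IR} the one--end theorem is deduced from the inequality
\[
\Big(\int\varphi^{\frac{m+1}{m}}\dv\Big)^{\frac m{m+1}}\leq C\int|\nabla\varphi|\dv .
\]
Without a lower bound on $z$ this inequality fails: on a vertical hyperplane, translate $\varphi$ far downward. Since our translators need not lie in a half--space, we give a full proof. The following lemma takes the place of the Sobolev inequality.}
\end{remark}

\begin{lemma}\label{InfVol}
Let $\Sigma$ be a translator and let $E$ be an unbounded component of the complement of a compact smooth domain. Then $\mathrm{vol}_f(E)=+\infty$.
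\end{lemma}

\begin{proof}
Suppose that $\mathrm{vol}_f(E)<+\infty$. Let $r$ be the distance in $\Sigma$ from a fixed point, and set $V(t)=\mathrm{vol}_f(E\cap\{r>t\})$. For large $t$, test $\Delta_fz=1$ on $E$ with $\min\{(r-t)_+,1\}$. This is allowed because $|\nabla z|\leq1$ and the volume is finite. We get $V(t+1)\leq V(t)-V(t+1)$, so $V(t)\leq C2^{-t}$.

Since $|H|\leq1$, the Michael--Simon inequality \cite{MiSi} bounds from below the unweighted volume of intrinsic unit balls. Hence $e^z\leq C2^{-r}$ on $E$. Also $|x|\leq r+C$. Therefore the function $\psi=|x'|^2-2(m-1)z$ tends to $+\infty$ along $E$, and $\psi=o(e^{-z})$.

By \eqref{EqCoord}, $\psi-\varepsilon e^{-z}$ is $f$--subharmonic for every $\varepsilon>0$. It tends to $-\infty$, so it is bounded above by $\max_{\partial E}\psi$. Letting $\varepsilon\to0$ we find that $\psi$ is bounded above, a contradiction.
\end{proof}

\begin{proposition}\label{OneEnd}
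An $f$--stable translator has exactly one end.
\end{proposition}

\begin{proof}
Otherwise there is a smooth function $\chi$, locally constant outside a compact set, that equals $0$ on one end and $1$ on another. Minimize $\int|\nabla(\chi+\varphi)|^2\dv$ over the completion of $C^\infty_c(\Sigma)$ in the Dirichlet norm. By \eqref{Poinc} we obtain an $f$--harmonic function $u$ of finite energy with $u-\chi\in L^2(d\mathrm{vol}_f)$. By Lemma \ref{InfVol}, $u$ is not constant.

Insert $\eta|\nabla u|$ in \eqref{Stab}, where $\eta$ is a cut--off function, and use \eqref{Bochner}. This gives
\[
\int_\Sigma\eta^2\Big(|\nabla^2u|^2-\big|\nabla|\nabla u|\big|^2+|\A|^2|\nabla u|^2-|\A\nabla u|^2\Big)\dv\leq\int_\Sigma|\nabla\eta|^2|\nabla u|^2\dv .
\]
By completeness we can let $\eta\to1$ so that the right--hand side tends to $0$. Hence, on a small ball $B$ where $\nabla u\neq0$, the field $e=\nabla u/|\nabla u|$ is parallel and $\A$ vanishes on $e^\perp$. It follows that $e^\perp$ is a fixed subspace of $\R^{m+1}$ along $B$.

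Choose a unit vector $Y$ in this subspace. By analyticity, $\langle Y,\nu\rangle=0$ and $\langle Y,\nabla u\rangle=0$ on all of $\Sigma$. So $Y$ generates isometries $\Phi_t$ of $\Sigma$ with $x\circ\Phi_t=x+tY$ and $u\circ\Phi_t=u$. The sets $\Phi_j(B)$, $j\in\mathbb Z$, are disjoint, and the energy of $u$ on $\Phi_j(B)$ is $ce^{j\langle Y,v\rangle}$ with $c>0$. The sum over $j\in\mathbb Z$ diverges, a contradiction.
\end{proof}

\begin{proof}(of Theorem \ref{MainB}).
The first assertion is Proposition \ref{OneEnd}. Let $\pi:\widetilde\Sigma\to\Sigma$ be the covering associated with the image of $\pi_1(E)$. A positive solution of $\Delta_f\varphi+|\A|^2\varphi=0$ lifts to $\widetilde\Sigma$, so $\widetilde\Sigma$ is an $f$--stable translator.

One component $\widetilde E$ of $\pi^{-1}(\overline E)$ is mapped diffeomorphically onto $\overline E$. It is unbounded and has compact boundary. If $\pi$ has more than one sheet, then $\pi^{-1}(\overline E)$ has another component, which is also unbounded. The compact set $\partial\widetilde E$ separates the two. This contradicts Proposition \ref{OneEnd} for $\widetilde\Sigma$.
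\end{proof}

\section{Flat manifolds with minimal boundary}\label{SectFlat}

In this section $n=m-1\geq2$. Points of $\R^m=\R^n\times\R$ are written $(y,t)$, and $r=|y|$. The catenoid is
\[
\mathcal C=\{r\geq1,\ |t|=h(r)\},\qquad h(r)=\int_1^r(s^{2n-2}-1)^{-1/2}ds .
\]
The limit $h(\infty)$ is finite if and only if $n\geq3$. We orient $\mathcal C$ by the normal $\nu$ pointing to the side that contains the axis. We write
\[
M(u)=\Div\frac{\nabla u}{\sqrt{1+|\nabla u|^2}}=a^{ij}(\nabla u)u_{ij}.
\]

\begin{proposition}\label{Flat}
Let $W^+$ be an $m$--manifold with the flat metric induced by an immersion into $\R^m$. Let $W\subset W^+$ be a compact domain with connected, strictly mean convex boundary. Let $R>2$ and $\varepsilon>0$. Then there are a complete flat manifold $\Omega$, with smooth connected minimal boundary $S$, and a proper isometric immersion $\iota:\Omega\to\R^m$ with the following properties.
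\begin{enumerate}
\item[(a)] $\Omega=\Omega_0\cup\Omega_1\cup\dots\cup\Omega_k$ with $k\geq1$. The set $\Omega_0$ is compact. The closed sets $\Omega_1,\dots,\Omega_k$ are disjoint, and $\Omega_0\cap\Omega_i$ is a flat disc $B_i$.

\item[(b)] For $i\geq1$, $\iota$ embeds $\Omega_i$. In suitable Euclidean coordinates $(y,t_i)$, the image coincides outside a compact set with $\{t_i\geq U_i(y)\}$, where $\nabla U_i\to0$ and $U_i\to a_i\in(-\infty,+\infty]$ as $|y|\to\infty$. Moreover $t_i<a_i$ on $\partial\Omega_i$. We set $P_i=\Omega_i\cap\{t_i=a_i\}$, which is a hyperplane or is empty.

\item[(c)] The open set $D=\Int\Omega\setminus\bigcup_{i\geq1}\big(\Omega_i\cap\{t_i\geq a_i\}\big)$ is diffeomorphic to $\Int W$.

\item[(d)] After a similarity, $\iota$ identifies a neighborhood of $B_i$ with the closure of $\{r\leq R,\ |t|\leq R\}\setminus O$, and $B_i$ with the part of this set in $\{t=0\}$. Here $O$ is the compact region bounded by a band in $\{r=R\}$ and by a piece $\Gamma$ of $S$ that is $\varepsilon$--close in $C^2$ to $\mathcal C\cap\{r\leq R\}$. The convex hull of $O$ does not meet $\iota(P_i)$.
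\end{enumerate}
\end{proposition}

The proof needs three lemmas. For a function $\sigma$ on $\tau\mathcal C$, $\tau>0$, let $|\sigma|_{j,\alpha;p}$ be its $C^{j,\alpha}$ norm on the geodesic ball of radius $r(p)/4$ about $p$, with lengths measured in units of $r(p)$. Set
\[
\|\sigma\|_{j,\alpha;\lambda}=\sup_p\,r(p)^{-\lambda}|\sigma|_{j,\alpha;p}.
\]

\begin{lemma}\label{Linear}
The Jacobi operator $J=\Delta+|\A|^2$ of $\mathcal C$ has a linear right inverse $P$ such that $\|Pg\|_{2,\alpha;3/2}\leq C_\alpha\|g\|_{0,\alpha;-1/2}$ for every $\alpha\in(0,1)$.
\end{lemma}

\begin{proof}
Let $s$ be the arc length of the profile curve, measured from the waist. Then $r$ is comparable to $1+|s|$, $r'^2=1-r^{2-2n}$, and $|\A|^2=n(n-1)r^{-2n}$. On spherical harmonics of degree $j$ the operator $J$ acts as
\[
J_j\sigma=r^{1-n}(r^{n-1}\sigma')'-j(j+n-2)r^{-2}\sigma+|\A|^2\sigma ,
\]
and $J_1r^{1-n}=0$. Assume that $\|g\|_{0,\alpha;-1/2}\leq1$.

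For the components of degree $0$ and $1$ we solve $J_j\sigma=g$ with $\sigma(0)=\sigma'(0)=0$. For $j=1$ the equation is $(r^{1-n}(r^{n-1}\sigma)')'=g$, and two integrations give $|\sigma|\leq Cr^{3/2}$. For $j=0$ and $s>0$, the function $b(s)=\sup_{[0,s]}r^{-1/2}|\sigma'|$ satisfies $b(s)\leq C+C\int_0^sr^{1/2-n}b$. So $b$ is bounded by Gronwall's lemma, and again $|\sigma|\leq Cr^{3/2}$. The case $s<0$ is symmetric.

Now let $g$ and $\sigma$ have no components of degree $0$ or $1$. One computes
\[
J_2r^\lambda=\big(\lambda(n+\lambda-2)-2n+O(r^{2-2n})\big)r^{\lambda-2},\qquad J_2r^{1-n}=-(n+1)r^{-1-n}.
\]
So for $\lambda\in\{3/2,7/4\}$ and $K$ large, $w_\lambda=r^\lambda+Kr^{1-n}$ satisfies $J_2w_\lambda\leq-cr^{\lambda-2}$ with $c>0$. If $J\sigma=g$, the norm $q(s)=\|\sigma(s,\cdot)\|_{L^2(\mathbb S^{n-1})}$ satisfies $J_2q\geq-\|g(s,\cdot)\|_{L^2}$ wherever $q>0$.

Looking at the maximum of $q/w_{3/2}$, we see that the Dirichlet problem on $\{|s|\leq s_0\}$ has at most one solution in this class. By the Fredholm alternative it has exactly one, and $q\leq Cw_{3/2}$ with $C$ independent of $s_0$. Letting $s_0\to\infty$ we get a solution on $\mathcal C$ with $q=O(r^{3/2})$. Comparison with $w_{7/4}$ shows that it is unique, hence linear in $g$. Interior elliptic estimates turn these bounds into the stated ones.
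\end{proof}

From now on
\[
\alpha=1-\frac1{4n}.
\]
Fix smooth cut--off functions $\psi$ and $\chi$ with $\psi=0$ on $[0,3]$, $\psi=1$ on $[4,\infty)$, $\chi=1$ on $[0,\frac12]$, and $\chi=0$ on $[\frac34,\infty)$. Set
\[
G(r)=\int_1^rs^{1-n}ds,\qquad\beta=-\Delta(\chi G)\quad\text{on }\R^n\setminus\{0\}.
\]
Then $\beta$ is smooth, radial, supported in $\{\frac12\leq r\leq\frac34\}$, and $\int\beta=\omega:=|\mathbb S^{n-1}|$.

Let $h_\tau(r)=\tau h(r/\tau)$. Fix a smooth unit vector field $N$ along $\mathcal C$ with $\langle N,\nu\rangle>0$, equal to $\pm\partial_t$ on the two components of $\{r\geq2\}$. We use the same field along $\tau\mathcal C$.

\begin{lemma}\label{Neck}
Let $\tau,\kappa>0$ be small. Let $u_\pm\in C^{2,\alpha}(\{r\leq2\})$ satisfy $u_\pm(0)=0$, $\nabla u_\pm(0)=0$ and $\|u_\pm\|_{C^{2,\alpha}}\leq\kappa$. Consider the two sheets $t=\pm(h_\tau(1)+u_\pm(y))$. They can be replaced over $\{r\leq\frac34\}$ by a neck, so that the resulting $C^{2,\alpha}$ hypersurface has the following properties.
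\begin{enumerate}
\item[(1)] Over $\{r\leq\frac12\}$ it is $\{p+\sigma(p)N(p):p\in\tau\mathcal C\}$, with $\|\sigma\|_{2,\alpha;3/2}\leq C\kappa$. Over $\{r\geq\frac12\}$ it consists of two graphs of small slope.
\item[(2)] With the orientation of the catenoid, its mean curvature on the upper and on the lower half is $\psi(r/\tau)M(u_\pm)+c_\pm$. The functions $c_\pm$ are supported in $\{\frac12\leq r\leq\frac34\}$, and
\begin{equation}\label{Residual}
\|c_\pm+\tau^{n-1}\beta\|_{C^{0,\alpha}}\leq C(\kappa\tau^{1/2}+\tau^{2n-2}).
\end{equation}
\item[(3)] The map $(\tau,u_\pm)\mapsto c_\pm$ is continuous for uniform convergence.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal H(\sigma)$ be the mean curvature of $\{p+\sigma N\}$. Write $\mathcal H(\sigma)=\mathcal L\sigma+\mathcal R(\sigma)$, where $\mathcal L\sigma=J(\langle N,\nu\rangle\sigma)$. By Lemma \ref{Linear} and scaling, $\mathcal L$ has a right inverse $P_\tau$ with the same bounds, uniformly in $\tau$.

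Seen at scale $r(p)$, the catenoid has uniformly bounded geometry near $p$, and $\sigma$ has size at most $r(p)^{1/2}\|\sigma\|_{2,\alpha;3/2}$. Hence on $\{r\leq2\}$, for small $\sigma$ and $\sigma'$,
\begin{equation}\label{Quad}
\|\mathcal R(\sigma)-\mathcal R(\sigma')\|_{0,\alpha;-1/2}\leq C\big(\|\sigma\|_{2,\alpha;3/2}+\|\sigma'\|_{2,\alpha;3/2}\big)\|\sigma-\sigma'\|_{2,\alpha;3/2}.
\end{equation}

Put $\sigma_0=\psi(r/\tau)u_\pm$ on the two halves. Then $|\sigma_0|_{2,\alpha;p}\leq C\kappa r^2$. Consider the error $e_0=\mathcal H(\sigma_0)-\psi(r/\tau)M(u_\pm)$. On $\{r\leq8\tau\}$ we have $|e_0|_{0,\alpha;p}\leq C\kappa$. On $\{r\geq4\tau\}$, since $M(h_\tau)=0$,
\[
e_0=\big[a^{ij}(\nabla h_\tau+\nabla u_\pm)-a^{ij}(\nabla h_\tau)\big](h_\tau)_{ij}+\big[a^{ij}(\nabla h_\tau+\nabla u_\pm)-a^{ij}(\nabla u_\pm)\big](u_\pm)_{ij}.
\]
Here $|\nabla u_\pm|\leq\kappa r$, and $|\nabla^jh_\tau|\leq C_jr^{1-j}(\tau/r)^{n-1}$ for $j\geq1$. So in both regions $|e_0|_{0,\alpha;p}\leq C\kappa(\tau/r)^{n-1}$, and therefore
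\[
\|e_0\|_{0,\alpha;-1/2}\leq C\kappa\tau^{1/2}.
\]

Let $\zeta(r)$ be a cut--off function equal to $1$ for $r\leq1$ and to $0$ for $r\geq\frac32$. By \eqref{Quad}, the map
\[
\sigma_1\longmapsto-P_\tau\Big(\zeta\big(e_0+\mathcal R(\sigma_0+\sigma_1)-\mathcal R(\sigma_0)\big)\Big)
\]
is a contraction of a ball $\{\|\sigma_1\|_{2,\alpha;3/2}\leq C\kappa\tau^{1/2}\}$. For its fixed point, $\sigma=\sigma_0+\sigma_1$ solves $\mathcal H(\sigma)=\psi(r/\tau)M(u_\pm)$ on $\{r\leq1\}$.

Over $\{4\tau\leq r\leq1\}$ the hypersurface $\{p+\sigma N\}$ consists of the graphs $t=\pm(h_\tau(1)+u_\pm+s_\pm)$, where $s_\pm=h_\tau-h_\tau(1)+\sigma_1$. In $C^{2,\alpha}(\{\frac14\leq r\leq1\})$ we have
\[
s_\pm=\tau^{n-1}G+O(\kappa\tau^{1/2}+\tau^{3n-3}).
\]
Replace $s_\pm$ by $\chi s_\pm$. This gives (1), and (2) holds with $c_\pm=M(u_\pm+\chi s_\pm)-M(u_\pm)$ on $\{r\geq\frac14\}$. Indeed,
\[
c_\pm=\Delta(\chi s_\pm)+O\big((\kappa+\|s_\pm\|)\|s_\pm\|\big),
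\]
which implies \eqref{Residual}.

For (3), note that on bounded subsets of $C^{2,\alpha}$ uniform convergence implies convergence in $C^{2,\alpha/2}$. The map above is also a contraction for the exponent $\alpha/2$. Once it is transferred to $\mathcal C$ by scaling, it depends continuously on $(\tau,u_\pm)$ in those norms. Hence so does its fixed point.
\end{proof}

\begin{lemma}\label{Plane}
Let $g\in C^{0,\alpha}(\R^n)$ be small and supported in the unit ball, and let $\Phi$ be the fundamental solution of $\Delta$. There is a solution $U$ of $M(U)=g$ on $\R^n$ such that $\|\nabla U\|_{C^{1,\alpha}}\leq C\|g\|_{C^{0,\alpha}}$, and such that $\nabla U\to0$ and $U-\Phi*g\to0$ at infinity. The map $g\mapsto\nabla U$ is continuous for uniform convergence.
\end{lemma}

\begin{proof}
Let $F(V)=V-V/\sqrt{1+|V|^2}$, which is $O(|V|^3)$. The singular integral $\nabla\Delta^{-1}\Div$ is bounded on $L^3\cap C^{1,\alpha}(\R^n)$, and $\nabla\Phi*g$ belongs to this space. The contraction principle gives a small solution of
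\[
V=\nabla\Phi*g+\nabla\Delta^{-1}\Div F(V).
\]
Then $V\to0$ at infinity and $F(V)\in L^1$. So $U=\Phi*g+\sum_j\partial_j\Phi*F_j(V)$ has gradient $V$, solves $M(U)=g$, and has the stated behavior at infinity. Continuity follows as before by using the exponent $\alpha/2$.
\end{proof}

\begin{proof}(of Proposition \ref{Flat}).
Let $S_0=\partial W$. Let $\nu$ be its inward normal and $H_0>0$ its mean curvature.

\medskip
\textbf{Step 1.} \textit{Prescribing the mean curvature of $S_0$.} For small $w\in C^{1,\alpha}(S_0)$ let $S_w=\{p+w(p)\nu(p)\}$, and set
\[
\mathcal E(w)=\Theta\,H_{S_w},\qquad\Theta=\det(\mathrm{Id}-w\A).
\]
Up to sign, $\mathcal E$ is the Euler--Lagrange operator of the area. Hence it has the divergence form $\Div(\mathcal A(p,w,\nabla w))+\mathcal B(p,w,\nabla w)$ with $\mathcal A$ and $\mathcal B$ smooth. Its linearization at $0$ is $\Delta+c$ for a smooth function $c$.

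Let $\mathcal Y=(1-\Delta)C^{1,\alpha}(S_0)$, with the norm induced from $C^{1,\alpha}$. By Schauder theory, $\mathcal Y$ contains the $C^{0,\alpha}$ functions and the divergences of $C^{0,\alpha}$ vector fields. So $\mathcal E$ is a smooth map from a neighborhood of $0$ in $C^{1,\alpha}$ to $\mathcal Y$. Fix $\Lambda>\max c$. By the inverse function theorem,
\begin{equation}\label{IFT}
w\longmapsto\mathcal E(w)-\Lambda w
\end{equation}
is a diffeomorphism from a neighborhood of $0$ in $C^{1,\alpha}$ onto a neighborhood of $H_0$ in $\mathcal Y$. By the $W^{2,p}$ estimates, $L^\infty$ embeds compactly in $\mathcal Y$. Thus a bounded sequence of functions that tends to $0$ as distributions tends to $0$ in $\mathcal Y$.

\medskip
\textbf{Step 2.} \textit{The unknowns.} For small $d>0$ let $p_1,\dots,p_k$ be a maximal $10d$--separated subset of $S_0$. The Voronoi cell $C_i$ of $p_i$ contains the ball of radius $5d$ about $p_i$ and has diameter at most $20d$. Near $p_i$ we use normal coordinates divided by $d$, denoted by $\xi\in\R^n$.

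Let $\mathcal K$ be the set of tuples $(e,\eta_1^\pm,\dots,\eta_k^\pm)$ such that $e\in C^{0,\alpha}(S_0)$, each $\eta_i^\pm\in C^{0,\alpha}(\R^n)$ is supported in $\{\frac14\leq|\xi|\leq1\}$, and all these functions have norm at most $\theta$. This set is convex, and it is compact for uniform convergence. For such a tuple put
\[
b_i=\frac1\omega\Big(d^{-n}\int_{C_i}(H_0+e)-\int_{\R^n}\eta_i^-\Big),\qquad\tau_i^{\,n-1}=b_id,\qquad g_i^\pm=b_i\beta+\eta_i^\pm .
\]
Since $H_0>0$, we can fix $\theta$, independently of $d$, so that all the $b_i$ lie in a fixed compact subset of $(0,\infty)$ and $\int g_i^+>0$. In what follows, $o(1)$ refers to $d\to0$ and is uniform on $\mathcal K$ and in $i$.

Let $g$ be the function on $S_0$ that equals $g_i^-(\xi)$ near each $p_i$ and vanishes elsewhere. The function $g-e-H_0$ is uniformly bounded, and its integral over each $C_i$ is $O(d^{n+1})$. So it is $o(1)$ in $\mathcal Y$. By \eqref{IFT} there is a unique small $w$ with
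\begin{equation}\label{Eqw}
\mathcal E(w)=g-e+\Lambda w,\qquad\text{and}\qquad\|w\|_{C^{1,\alpha}}=o(1).
\end{equation}

\medskip
\textbf{Step 3.} \textit{The necks.} Fix $i$ and write $\tau=\tau_i$. Choose Euclidean coordinates $(y,t)$, with $d$ as unit of length, as follows. The point of $S_w$ over $p_i$ is $(0,-h_\tau(1))$, and the inward normal there is $-\partial_t$. The $y$--axes are obtained from the $\xi$--axes by the Gram--Schmidt process.

Over $\{r\leq3\}$ the hypersurface $S_w$ is a graph $t=-(h_\tau(1)+u_-(y))$, and $y=\xi+o(1)$ in $C^1$. We have $u_-(0)=0$ and $\nabla u_-(0)=0$, so the bound on $w$ gives $\|u_-\|_{C^{1,\alpha}}\leq Cd^\alpha$. Moreover $M(u_-)=d\,\mathcal E(w)/\Theta$ has $C^{0,\alpha}$ norm at most $Cd$. By Schauder estimates,
\[
\|u_-\|_{C^{2,\alpha}(\{r\leq2\})}\leq Cd^\alpha .
\]

For the upper sheet, let $U(\xi)$ be the solution of $M(U)=d\,g_i^+$ given by Lemma \ref{Plane}. Move its graph rigidly so that the point over $\xi=0$ goes to $(0,h_\tau(1))$ and the normal there goes to $\partial_t$, using the rotation of least angle. This angle is $O(d)$. Over $\{r\leq2\}$ we get a graph $t=h_\tau(1)+u_+(y)$ with $\|u_+\|_{C^{2,\alpha}}\leq Cd$, and again $y=\xi+o(1)$ in $C^1$.

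Apply Lemma \ref{Neck} with $\kappa=Cd^\alpha$. Since $\alpha+\frac1{2(n-1)}>1$, the right--hand side of \eqref{Residual} is $o(d)$. Regard $c_\pm$ as functions of $\xi$ on the two sheets, and set
\[
F_i^-=-\Theta\,c_-/d,\qquad F_i^+=-c_+/d .
\]
These functions are supported in $\{\frac14\leq|\xi|\leq1\}$, and $F_i^\pm=b_i\beta+o(1)$ in $C^{0,\alpha}$.

\medskip
\textbf{Step 4.} \textit{The fixed point.} For small $d$, the map
\[
(e,\eta_i^\pm)\longmapsto(\Lambda w,\ F_i^\pm-b_i\beta)
\]
sends $\mathcal K$ into itself. It is continuous for uniform convergence, by Step 1 and Lemmas \ref{Neck} and \ref{Plane}. By Schauder's theorem it has a fixed point.

At the fixed point \eqref{Eqw} reads $\mathcal E(w)=g$, and $g_i^\pm=F_i^\pm$. So $S_w$ and the upper sheets are minimal away from the necks, and at each neck $M(u_\pm)=-c_\pm$. In particular $\psi(r/\tau)M(u_\pm)=M(u_\pm)$. By Lemma \ref{Neck}(2), the hypersurface $S$ obtained by joining the $k$ upper sheets to $S_w$ has zero mean curvature everywhere. By elliptic regularity it is smooth.

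\medskip
\textbf{Step 5.} \textit{The manifold $\Omega$.} By Lemma \ref{Neck}(1), each neck, dilated by $1/\tau_i$, converges to $\mathcal C$ in $C^2_{loc}$ as $d\to0$. In particular its waist bounds a disc $B_i\subset\{t=0\}$.

Cut $S$ along the boundaries of these discs. The compact piece, closed up by the $B_i$, bounds a domain $\Omega_0\subset W^+$. Once its corners are rounded, $\Omega_0$ is isotopic to $W$. The $i$--th non--compact piece, closed up by $B_i$, bounds a region $\Omega_i\subset\R^m$ that lies above it. Let $\Omega$ be the abstract union of $\Omega_0$ and the $\Omega_i$ along the discs $B_i$. Overlaps of their images in $\R^m$ play no role. This gives (a).

Take for $(y,t_i)$ the coordinates in which the $i$--th upper sheet is the graph of $U$. If $n=2$, then $a_i=+\infty$, because $\int g_i^+>0$. If $n\geq3$, then $a_i=0$. In this case $d/\tau_i\to0$, so the dilated hyperplanes $P_i$ converge to $\{t=h(\infty)\}$. This proves (d) for small $d$. It also shows that $t_i<a_i$ on $B_i$. Since $t_i$ is harmonic on $S$, the maximum principle gives $t_i<a_i$ on all of $\partial\Omega_i$. This proves (b).

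Finally, an isotopy supported near $B_i$ takes $\partial\Omega_i$ to an entire graph lying in $\{t_i<a_i\}$. So $\Omega_i\cap\{t_i<a_i\}$ is a copy of the half--space $\R^n\times[0,1)$, with $B_i$ as a disc in its boundary. Hence $D$ is the interior of the boundary connected sum of $W$ with $k$ half--spaces. This sum is $W$ with $k$ boundary points removed, and (c) follows.
\end{proof}

\section{Translating graphs with infinite boundary values}\label{SectGraph}

Fix $R>10$ so large that
\begin{equation}\label{ChoiceR}
rh'(r)<h(r)\quad\text{for }r\geq R/2,\qquad\tfrac12h(R)<h\big(\tfrac R2-2\big).
\end{equation}
Let $\Omega$ be given by Proposition \ref{Flat}, with $\varepsilon$ small compared with the margins in these inequalities on $[R/2,R]$.

\begin{proposition}\label{Graph}
After dilating $\Omega$ by a large factor, equation \eqref{EqGraph} has a solution $u\in C^\infty(D)$ that tends to $+\infty$ at every point of $S$ and to $-\infty$ at every point of the hyperplanes $P_i$.
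\end{proposition}

By Proposition \ref{Flat}(b) and elliptic estimates, the second fundamental form $\A$ of $S$ and all its derivatives tend to $0$ at infinity. Also $S$ has a collar of uniform width in $\Omega$. So, given a large constant $L=L(m)$, we may dilate $\Omega$ and assume that $|\A|\leq1/(4L)$ and that the collar has width $2L$. Let $\rho$ be the distance from $S$. We use Fermi coordinates $(p,\rho)\in S\times[0,2L)$.

The Jacobi operator $J=\Delta_S+|\A|^2$ is unstable. Indeed, on $\mathcal C$ the Jacobi field of dilations does not vanish on the waist, and by \eqref{ChoiceR} it changes sign on both halves before $r=R/2$. So $\mathcal C\cap\{r\leq R\}$ is strictly unstable, and the same is true of the nearby piece $\Gamma$. Since $|\A|\to0$ at infinity, $J$ has a positive $L^2$ ground state:
\[
J\varphi=\mu\varphi,\qquad0<\varphi\leq1,\qquad0<\mu\leq\sup|\A|^2 .
\]
By the Harnack inequality and elliptic estimates, $|\nabla\varphi|+|\nabla^2\varphi|\leq C\varphi$, and $\varphi\to0$ at infinity. Define $\gamma\in(0,\frac16)$ by $\gamma-\gamma^2=\mu$.

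The barriers in the next lemma are modeled on those for traveling fronts of KPP type.

\begin{lemma}\label{Barriers}
For small $\delta>0$, the function
\[
\underline u=\frac1\gamma\log\Big(\frac{\delta\varphi(p)}{\rho}-1\Big)\quad\text{on }\{0<\rho<\delta\varphi\},\qquad\underline u=-\infty\quad\text{elsewhere},
\]
satisfies $Q(\underline u)>1$ where it is finite. The set $\{\rho\leq\delta\varphi\}$ does not meet the $P_i$. Moreover, there is a smooth function $\overline u\geq\underline u$ on $\Int\Omega$ with $Q(\overline u)<1$.
\end{lemma}

\begin{proof}
Consider a hypersurface $\{\rho=w(p,z)\}$ in $\Omega\times\R$, with normal $\mathbf n$ pointing toward increasing $\rho$. Let
\[
\mathcal T[w]=\frac{H-\langle v,\mathbf n\rangle}{\langle\partial_\rho,\mathbf n\rangle}.
\]
If $w_z<0$, this hypersurface is the graph of a function $u$, and $Q(u)-1$ has the sign of $\mathcal T[w]$. The quantity $\mathcal T[w]$ is a smooth function of the $2$--jet of $w$, with bounds that are uniform over $S$. We have $\mathcal T[0]=0$, and the linearization at $0$ is
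\[
\mathcal T_0=J+\partial_z^2+\partial_z .
\]

The graph of $\underline u$ is given by $w=\delta\varphi s$, where $s=(1+e^{\gamma z})^{-1}$. Since $s'=-\gamma s(1-s)$,
\[
\mathcal T_0w=\delta\varphi\,(s''+s'+\mu s)=\delta\varphi\,\gamma s^2(1-3\gamma+2\gamma s)\geq\tfrac\gamma2\delta\varphi s^2 .
\]
The nonlinear terms are $O(\delta^2\varphi^2s^2)$. So $\mathcal T[w]>0$ for small $\delta$.

Suppose that $a_i<\infty$. Far out on the $i$--th end of $S$, $\varphi$ is subharmonic and tends to $0$, while $a_i-t_i$ is positive and harmonic. Hence $\varphi\leq C(a_i-t_i)$ there. It follows that $\varphi\leq C\,\mathrm{dist}(\cdot,\bigcup P_i)$ on $S$, which gives the second assertion for small $\delta$.

For $z\geq0$ let $q=Le^{-z/2}$ and $w_1=\delta\varphi\,(e^{-\gamma z}+e^{-2\gamma z})$. Since $S$ is minimal, the parallel hypersurface $\{\rho=q\}$ has mean curvature at most $2|\A|^2q$. So
\[
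\mathcal T[q]\leq\frac{q''}{1+q'^2}+q'+2|\A|^2q\leq-\frac q8 .
\]
Also $\mathcal T_0w_1=-\gamma(1-3\gamma)\delta\varphi e^{-2\gamma z}$. By Taylor's formula, with $C$ independent of $\delta$,
\[
\mathcal T[q+w_1]\leq-\frac q8-\frac\gamma2\delta\varphi e^{-2\gamma z}+C\delta q+C\delta^2\varphi^2e^{-2\gamma z},
\]
and this is negative for small $\delta$.

So the hypersurface $\{\rho=q+w_1\}$ defines a function $u_1\geq0$ on $\{0<\rho\leq L\}$ with $Q(u_1)<1$. We have $u_1\geq\underline u$, because $q+w_1\geq\delta\varphi s$ for $z\geq0$. On $\{L/2\leq\rho\leq3L/4\}$ we have $u_1=2\log(L/\rho)+O(\delta)$ in $C^2$.

Set $\overline u=\chi(\rho/L)u_1$, extended by zero. In the transition region $|\nabla^2\overline u|\leq C(m)L^{-2}+O(\delta)$. Hence $Q(\overline u)<1$ there too, if $L$ is large and then $\delta$ is small.
\end{proof}

Let $\mathcal S$ be the family of continuous supersolutions $\sigma:D\to\R$ with $\sigma\geq\underline u$. It contains $\overline u$. Let $Z$ be the set of points of $D$ that have no neighborhood on which $\mathcal S$ is uniformly bounded below. Then $Z$ is closed in $D$ and does not meet $\{\rho<\delta\varphi\}$.

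We shall prove that $Z$ is empty. The first step is to show that it obeys the same maximum principle as a minimal variety; compare \cite{White}.

\begin{lemma}\label{MaxPrinc}
Let $\Gamma'\subset D$ be a smooth hypersurface through a point $p_0\in Z$, and suppose that near $p_0$ the set $Z$ lies on one side of $\Gamma'$.
\begin{enumerate}
\item[(1)] The mean curvature vector of $\Gamma'$ at $p_0$ cannot be non--zero and point to that side.
\item[(2)] If $\Gamma'$ is minimal, then $Z$ contains a neighborhood of $p_0$ in $\Gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose the contrary. Take a defining function of $\Gamma'$ and subtract the fourth power of the distance from $p_0$. We obtain a smooth function $\phi$ on a small closed ball $B$ about $p_0$, and $\eta>0$, such that
\[
\phi(p_0)=0,\qquad\nabla\phi\neq0,\qquad\Div\frac{\nabla\phi}{|\nabla\phi|}>0,\qquad\phi<-\eta\ \text{ on }Z\cap\partial B .
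\]
Let $F(s)=K\log(s+\eta)$. On $B\cap\{\phi>-\eta\}$ we have, for some $c>0$,
\[
Q(F(\phi))\geq cF'-\frac C{F'}-\frac{|F''|}{F'^2}.
\]
This exceeds $1$ if $K$ is large. The family $\mathcal S$ is uniformly bounded below on the compact set $\partial B\cap\{\phi\geq-\eta\}$, and $F(\phi)\to-\infty$ as $\phi\to-\eta$. By comparison, every $\sigma\in\mathcal S$ satisfies $\sigma\geq F(\phi)-C'$ on $B\cap\{\phi>-\eta\}$, with $C'$ independent of $\sigma$. So $p_0\notin Z$, a contradiction.

(2) This is Hopf's argument. If the claim fails, there is a small closed geodesic ball in $\Gamma'$, close to $p_0$ and of radius $r_0$, that meets $Z$ in exactly one point $p_1$, which lies on its boundary. Let $\varrho$ be the distance in $\Gamma'$ from its center, and let $w=e^{-K\varrho^2}-e^{-Kr_0^2}$. For large $K$ we have $\Delta_{\Gamma'}w>0$ on a small closed ball $B'\subset\Gamma'$ about $p_1$.

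Let $\rho'$ be the signed distance from $\Gamma'$, non--negative on $Z$. For small $\epsilon>0$, the function $\epsilon w-\rho'$ vanishes at $p_1$ and is negative on the part of $Z$ over $\partial B'$. So on the part of $Z$ over $B'$ it has an interior maximum $c\geq0$. There $0\leq\rho'=\epsilon w-c$. The normal graph of $\epsilon w-c$ touches $Z$ at that point, and its mean curvature toward $Z$ is at least $\epsilon\Delta_{\Gamma'}w-O(\epsilon^2)>0$. This contradicts (1).
\end{proof}

\begin{lemma}\label{Empty}
$Z=\emptyset$.
\end{lemma}

\begin{proof}
We first show that $Z$ does not meet $B_i$. We work in the coordinates of Proposition \ref{Flat}(d). Given a horizontal vector $a$ with $|a|\leq2$, consider the following path of similarities $T_s$, starting at the identity. First dilate about the origin by a factor that decreases from $1$ to $\frac12$. Then translate along the segment from $0$ to $a$.

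Let $\mathcal W\subset\{r=R\}$ be the lateral wall of $O$. We claim that for $s>0$ the set $T_s\mathcal W$ lies in the interior of $O$, and hence outside our neighborhood of $B_i$. Over $\{R/2\leq r\leq R\}$ the region $O$ has the form $\{-g_-(y)\leq t\leq g_+(y)\}$. By the first inequality in \eqref{ChoiceR}, the functions $g_\pm/r$ are strictly decreasing along rays. This proves the claim during the dilation. During the translation it follows from the second inequality.

All the sets $T_sO$ lie in the convex hull of $O$. So they stay away from $P_i$, and the part of $Z$ that they can meet is compact. At $s=0$ we have $Z\cap O=\emptyset$. Suppose that there is a first $s>0$ for which $T_sO$ meets $Z$. Then $Z$ does not meet the interior of $T_sO$, and the contact occurs on the minimal hypersurface $T_s\Gamma$, away from its boundary. By Lemma \ref{MaxPrinc}(2) and connectedness, $T_s\Gamma\subset Z$. This is impossible, since $\partial(T_s\Gamma)\subset T_s\mathcal W$.

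So $Z$ misses $a+\frac12O$ whenever $|a|\leq2$. This set contains the annulus $\{t=0,\ 1\leq|y-a|\leq4\}$. As $a$ varies, these annuli cover $B_i$. Hence $Z\cap B_i=\emptyset$.

Now $Z\cap\Omega_0$ is a compact subset of the interior of $\Omega_0$. Suppose that it is not empty, and fix $x_0\notin\iota(\Omega_0)$. At a point of $Z\cap\Omega_0$ where $|\iota-x_0|$ is largest, a sphere contradicts Lemma \ref{MaxPrinc}(1).

Finally, suppose that $Z\cap\Omega_i$ contains a point $p$, where $i\geq1$. Choose $c$ with $t_i(p)<c<a_i$. By Proposition \ref{Flat}(b), the set $Z\cap\Omega_i\cap\{t_i\leq c\}$ is compact, and it lies in the interior of $\Omega_i$. For small $\epsilon>0$, the function $\epsilon|\iota|^2-t_i$ attains its maximum over this set at a point where $t_i<c$. Its level sets are spheres, and we contradict Lemma \ref{MaxPrinc}(1) again.
\end{proof}

\begin{proof}(of Proposition \ref{Graph}).
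Let $u=\inf_{\sigma\in\mathcal S}\sigma$. By Lemma \ref{Empty}, the family $\mathcal S$ is locally uniformly bounded below. It is closed under minima. It is also closed under replacement by solutions in balls, by comparison with $\underline u$. Perron's argument, with the facts recalled in Section \ref{SectBasic}, shows that $u$ is a smooth solution of \eqref{EqGraph}. Since $u\geq\underline u$, it tends to $+\infty$ at $S$.

Let $p\in P_i$. Choose a small smooth convex domain $U\subset D\setminus\{\rho\leq\delta\varphi\}$ such that $\overline U\subset\Int\Omega$ and $\partial U$ contains a neighborhood of $p$ in $P_i$. Given $j>0$, choose continuous data on $\partial U$ that equal $-j$ at $p$ and exceed $\sup_U\overline u$ on the closure of $\partial U\cap D$. On a smooth bounded convex domain, the Dirichlet problem for the minimal surface equation is solvable for all continuous data \cite[Chapter 16]{GT}. Let $b$ be the solution, so that $Q(b)=0$.

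The function that equals $\min\{\overline u,b\}$ in $U$ and $\overline u$ elsewhere belongs to $\mathcal S$. Hence the upper limit of $u$ at $p$ is at most $-j$. Since $j$ is arbitrary, $u\to-\infty$ at $p$.
\end{proof}

\section{Topological consequences}\label{SectTop}

We use the following results from differential topology.
\begin{enumerate}
\item[(T1)] A connected non--compact parallelizable $m$--manifold immerses in $\R^m$; Hirsch \cite{Hi}.
\item[(T2)] Let $W$ be a compact domain in a Riemannian $m$--manifold, built from handles of index at most $m-2$. Then $W$ is isotopic to a domain with strictly mean convex boundary; Lawson and Michelsohn \cite{LM}.
\item[(T3)] If $m\geq5$ and the pair $(W^m,\partial W)$ is $1$--connected, then $W$ is built from handles of index at most $m-2$; Wall \cite{Wall}. For $m=3$ and $W$ orientable, the same holds by the loop theorem \cite{He} and the Poincar\'e conjecture \cite{MT}.
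\item[(T4)] A connected stably parallelizable manifold that is not closed is parallelizable. A compact one of dimension at least $4$ can be made simply connected by surgeries in its interior that preserve stable parallelizability; Kervaire and Milnor \cite{KM}.
\item[(T5)] Every closed connected orientable $3$--manifold bounds a parallelizable $4$--manifold built from one $0$--handle and $2$--handles; Kaplan \cite{Ka}.
\end{enumerate}

\begin{proof}(of Theorem \ref{MainC}).
The boundary of $W$ is connected, since there are no handles of index $m-1$ or $m$. Add an open collar to $W$ and apply (T1) and (T2). This puts us in the situation of Proposition \ref{Flat}. Let $u$ be the function of Proposition \ref{Graph}, and consider
\[
x=(\iota,u):D\to\R^{m+1}.
\]
The map $\iota$ is proper on $\overline D$, and $|u|\to\infty$ at $\partial D=S\cup\bigcup P_i$. So $x$ is a proper immersion, and in particular it is complete. It is a translator with $H>0$, and $D$ is diffeomorphic to $\Int W$.

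It remains to bound the volume. The unit vector field $X=(-\nabla u,1)/\sqrt{1+|\nabla u|^2}$ on $D\times\R$ satisfies $\Div X=-H<0$. Let $B\subset\R^{m+1}$ be a ball of radius $r$, and let $\widehat B$ be its preimage in $\overline D\times\R$. Apply the divergence theorem to $X$ on $\widehat B\cap\{z<u\}$. It shows that $\mathrm{vol}(x^{-1}(B))$ is at most the volume of the preimage of $\partial B$ plus the volume of $\widehat B\cap(\partial D\times\R)$. Both are at most $Cr^m$. Indeed, $\iota$ has bounded multiplicity, and $\partial D$ consists of a compact set and finitely many graphs of bounded slope.
\end{proof}

\begin{proof}(of Theorem \ref{MainA}).
We have already noted that (ii) implies (i).

Assume (i). A two--sided hypersurface of $\R^{m+1}$ is stably parallelizable, so $W$ is parallelizable by (T4). Apply Theorem \ref{MainB} with $K$ the complement of an open collar of the boundary. This gives the rest of (iii).

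Assume (iii). If $m=2$, then $W$ is a disc, and the bowl soliton gives (ii). If $m=3$ or $m\geq5$, then (ii) follows from (T3) and Theorem \ref{MainC}.
\end{proof}

\begin{proof}(of Theorem \ref{MainD}).
If such a translator exists, then $N$ is connected by Theorem \ref{MainB}, and the compact domain bounded by $N$ is parallelizable by (T4).

Conversely, let $N$ be connected and bound a compact parallelizable manifold. By Theorem \ref{MainC}, it is enough to find a connected parallelizable filling built from handles of index at most $m-2$. For $m=3$ take a handlebody. For $m=4$ use (T5). For $m\geq5$ make the filling simply connected by (T4), and then use (T3).

Finally, given a finite presentation of a group, attach to the $4$--ball one orientable $1$--handle for each generator and one $2$--handle for each relation. Since $\pi_1(SO(2))\to\pi_1(SO(4))$ is onto, the framings of the $2$--handles can be chosen so that the result is parallelizable. Multiply by a ball of dimension $m-4$ and apply Theorem \ref{MainC}.
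\end{proof}

\section{About the remaining cases}

For $m=4$ the implications (ii)$\,\Rightarrow\,$(i)$\,\Rightarrow\,$(iii) of Theorem \ref{MainA} hold with the same proofs. We have proved (iii)$\,\Rightarrow\,$(ii) only when $W$ can be built without $3$-- and $4$--handles. The gap comes from (T3), which is not available in this dimension.

The translators of Theorem \ref{MainC} are immersed, and our construction does not make them embedded. We do not know which manifolds occur as embedded $f$--stable translators. For manifolds of infinite topological type, Theorem \ref{MainB} gives a necessary condition, and we do not know whether it is sufficient for parallelizable ones.

\end{document}
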